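\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Aleksandrov--Rassias problem]{The Aleksandrov--Rassias problem in finite dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B04, 52C25, 52A21}
\keywords{conservative distance, Beckman--Quarles theorem, rigidity matrix, tensegrity framework, Minkowski space}

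\begin{abstract}
A theorem of Benz states that a map into a strictly convex space which preserves two distances with integer ratio is an isometry. The Aleksandrov--Rassias problem asks whether the ratio may be arbitrary. In this paper we give a positive answer for self-maps of strictly convex spaces of finite dimension at least two. No continuity, measurability or surjectivity is assumed. Moreover, we show that the conclusion holds for every norm precisely when the ratio is irrational. The proof regards a map as a placement of an infinite tensegrity framework, and uses support functionals to derive a counting condition which must hold wherever such a placement jumps.
\end{abstract}

\maketitle

\section{Introduction.}

In 1953, F.S. Beckman and D.A. Quarles showed that a self-map of $\bR^d$, $d\geq 2$, which preserves the Euclidean distance $1$ is an isometry \cite{BQ}. In 1970, A.D. Aleksandrov asked which other spaces have this property \cite{Al}. Geh\'er has established it for a large class of normed planes, including the strictly convex ones \cite{Ge}. For general norms in higher dimensions the known positive results use further hypotheses. Some assume that the map is surjective and preserves a distance in both directions (see \cite{BBGLW,RS}). The principal result for arbitrary maps is due to W. Benz \cite{Be,BB} and uses a second distance. It states that a map from a normed space of dimension at least two into a strictly convex space is an affine isometry if it does not increase the distance $a$ and does not decrease the distance $Na$, for some integer $N\geq2$.

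Th.M. Rassias asked whether two preserved distances with a non-integer ratio are also enough \cite{Ra90,Ra07}, and this question is known as the Aleksandrov--Rassias problem. Partial answers are available for inner product spaces \cite{Ale,BC,Xi}. In particular, Bezdek and Connelly used tensegrity frameworks to treat maps between Euclidean spaces when the ratio exceeds $(1+\sqrt5)/2$ \cite{BC}. These arguments rest on explicit Euclidean configurations, while Benz's argument rests on dividing a segment of length $Na$ into $N$ equal parts. Neither device is available for a general norm and a general ratio.

In this paper we consider self-maps of a real normed space $X$ with $2\leq\dim X<\infty$. We prove that if $0<a<b$, then a map which does not increase the distance $a$ and does not decrease the distance $b$ is an affine isometry, provided that either the unit sphere has no facet or $b/a$ is irrational (Theorem~\ref{thm:main}). This settles the Aleksandrov--Rassias problem for self-maps of finite dimensional strictly convex spaces, such as $\ell_p^d$ with $1<p<\infty$. It also determines exactly which ratios work for all norms.

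Our argument uses support functionals, which also appear in the rigidity matrix of Kitson and Schulze \cite{KS}, where the row of a bar is given by a support functional. In Section~\ref{sec:frameworks} we recall this matrix and replace the two distances by a system of cables and struts. In Section~\ref{sec:core} we use a compact semigroup to find a minimal framework in $X$, on which every translation induces a symmetry. This is an analogue of the core of a finite graph \cite{HN}. We show that either the core is the whole space, or some placement has a jump. In Section~\ref{sec:count} we show that the members which block a motion across a jump all have the same support functional, up to sign. The resulting count yields the main theorem.

Finally, in Section~\ref{sec:further}, we offer some observations and a conjecture on the remaining case, in which the ratio is rational and the unit sphere has a facet.

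\section{Tensegrity frameworks with general norms.}
\label{sec:frameworks}
Throughout, $X$ is a real normed space with $2\leq \dim X<\infty$. We say that its unit sphere \emph{has a facet} if it contains a non-empty relatively open subset of an affine hyperplane. A set is \emph{somewhere dense} if its closure has non-empty interior.

\subsection{Support functionals and the rigidity matrix.}
A \emph{support functional} for a non-zero vector $z$ is an element $\varphi\in X^*$ with $\|\varphi\|=1$ and $\varphi(z)=\|z\|$. Consider a bar with end-joints $x,y\in X$ such that $x-y$ has a unique support functional $\varphi_{x,y}$. The corresponding row of the rigidity matrix is the linear map
\[u\mapsto \varphi_{x,y}(u_x-u_y),\]
which gives the first order change in the length of the bar when the joints have velocities $u_x$ and $u_y$ \cite[Section 2]{KS}. We will need to recover a support functional from one-sided information, without assuming uniqueness.

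\begin{lemma}
\label{lem:support}
Let $z\in X$ be non-zero and let $\varphi\in X^*$ have norm one. Let $H\subseteq X$ be a set such that, whenever $\varphi(y)>0$, there are arbitrarily small $t>0$ with $ty\in H$.
\begin{enumerate}[(i)]
\item If $\|z+h\|\geq\|z\|$ for all $h\in H$, then $\varphi$ is a support functional for $z$.
\item If $\|z+h\|\leq\|z\|$ for all $h\in H$, then $-\varphi$ is a support functional for $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ If $\varphi(z)<\|z\|$, then there exists $x$ with $\|x\|<\|z\|$ and $\varphi(x)>\varphi(z)$. The vector $y=x-z$ satisfies $\varphi(y)>0$, and $\|z+ty\|<\|z\|$ for $0<t\leq1$. This is a contradiction.

$(ii)$ Let $\lambda$ be a support functional for $z$. Then $\lambda(h)\leq\|z+h\|-\|z\|\leq0$ for $h\in H$. Hence $\lambda(y)\leq 0$ whenever $\varphi(y)>0$, and so $\lambda=-\varphi$.
\end{proof}

\subsection{Admissible maps.}
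Fix real numbers $\alpha,\beta$ with
\[0<2\alpha\leq\beta.\]
A vector $z$ is \emph{short} if $\|z\|<\alpha$, \emph{medium} if $\alpha\leq\|z\|\leq\beta$, and \emph{long} if $\|z\|>\beta$. We call this the \emph{type} of $z$, and also the type of any pair of points with difference $z$.

\begin{definition}
Let $V\subseteq X$ and $\eps\geq0$. A map $f:V\to X$ is \emph{$\eps$-admissible} if, for all $x,y\in V$,
\begin{enumerate}
\item[(A1)] $\|f(x)-f(y)\|\leq\beta+\eps$ whenever $\|x-y\|\leq\beta$, and,
\item[(A2)] $\|f(x)-f(y)\|\geq\alpha-\eps$ whenever $x-y$ is medium.
\end{enumerate}
A $0$-admissible map is called \emph{admissible}.
\end{definition}

Thus an admissible map is a placement of a tensegrity framework on $V$, in which (A1) describes the cables and (A2) the struts. Admissible maps take medium pairs to medium pairs, and so they are closed under composition. They are also closed under pointwise limits, and translations are admissible. By subdividing a segment we see that an admissible map $f:X\to X$ satisfies
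\begin{equation}
\label{eq:bound}
\|f(x)-f(y)\|\leq\|x-y\|+\beta\qquad\text{for all }x,y\in X.
\end{equation}

\begin{definition}
Let $0<a<b$. A map $f:V\to X$ is an \emph{$(a,b)$-map} if, for all $x,y\in V$,
\[\|x-y\|=a\ \Rightarrow\ \|f(x)-f(y)\|\leq a,\qquad \|x-y\|=b\ \Rightarrow\ \|f(x)-f(y)\|\geq b.\]
\end{definition}

The following use of the triangle inequality is standard in this subject.

\begin{lemma}
\label{lem:reduction}
Let $0<a<b$, let $n$ be the largest integer with $na<b$, and put $\alpha=b-na$ and $\beta=2a$. Then $0<2\alpha\leq\beta$, and every $(a,b)$-map $f:X\to X$ is admissible.
\end{lemma}

\begin{proof}
We have $n\geq1$ and $0<\alpha\leq a$. Note that if $s,t>0$ and $|s-t|\leq\|x-y\|\leq s+t$, then there is a point $w$ with $\|w-x\|=s$ and $\|w-y\|=t$. Indeed, the sphere of radius $s$ about $x$ is connected, and on it the distance to $y$ takes the values $|s-\|x-y\||\leq t$ and $s+\|x-y\|\geq t$.

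Taking $s=t=a$ gives (A1). If $x-y$ is medium then we may take $s=b$ and $t=na$. Dividing the segment from $w$ to $y$ into $n$ equal parts gives $\|f(w)-f(y)\|\leq na$. Since $\|f(w)-f(x)\|\geq b$, we obtain (A2).
\end{proof}

\section{The core framework and its symmetries.}
\label{sec:core}

\subsection{Existence of a core.}
We require the following theorem of Ellis and Numakura (see \cite[Corollary 2.6]{HS}). If $S$ is a non-empty compact Hausdorff semigroup in which the map $s\mapsto st$ is continuous for each $t\in S$, then $S$ has a minimal left ideal, and every minimal left ideal contains an idempotent.

\begin{proposition}
\label{prop:core}
There exist a set $C\subseteq X$ containing $0$, and an admissible map $r:X\to C$ which is the identity on $C$, such that,
\begin{enumerate}[(i)]
\item every admissible map $f:C\to X$ is injective and preserves the type of each pair, and,
\item every admissible map $f:C\to C$ is a bijection.
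\end{enumerate}
\end{proposition}

\begin{proof}
Let $\M$ be the semigroup of admissible maps $X\to X$ which fix $0$, with the topology of pointwise convergence. It is compact by (\ref{eq:bound}), and $g\mapsto g\circ h$ is continuous for each $h\in\M$. Let $r$ be an idempotent in a minimal left ideal $L$, and put $C=r(X)$.

Let $f:C\to X$ be admissible and define $\tilde f(x)=f(r(x))-f(0)$. Then $\tilde f\in\M$ and $\tilde f=\tilde f\circ r\in L$. By minimality $\M\circ\tilde f=L$, and so $h\circ\tilde f=r$ for some $h\in\M$. The map
\[k:X\to C,\qquad k(x)=r\bigl(h(x-f(0))\bigr),\]
is admissible and $k\circ f$ is the identity on $C$. Hence $f$ is injective. Both $f$ and $k$ take medium pairs to medium pairs, and pairs which are not long to pairs which are not long. This proves $(i)$.

Now suppose $f(C)\subseteq C$. By $(i)$, $k$ is injective on $C$. Since $k$ already maps the subset $f(C)$ onto $C$, we have $f(C)=C$.
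\end{proof}

We fix such a set $C$ and call it the \emph{core}. Any admissible map $X\to C$ which is the identity on $C$ will be called a \emph{retraction}. Given a retraction $r$, each $p\in X$ determines a map
\[g_p:C\to C,\qquad g_p(c)=r(p+c).\]
By Proposition~\ref{prop:core}, $g_p$ is a type-preserving bijection. In particular, $g_p^{-1}$ is admissible.

The next lemma says that, in a sufficiently large finite framework, a single joint cannot be displaced while the others stay fixed. It parallels the familiar fact that the core of a finite graph has no dominated vertex.

\begin{lemma}
\label{lem:joint}
For each $\delta>0$ there exist $\eps>0$ and a finite set $F\subset X$ containing $0$ with the following property. There are no $\eps$-admissible maps $f,f':F\to X$ which agree on $F\setminus\{0\}$ and satisfy $\delta\leq\|f(0)-f'(0)\|\leq\beta+\eps$.
\end{lemma}

\begin{proof}
Suppose that such maps exist for every pair $(F,\eps)$ with $0<\eps\leq1$. After a translation we may assume $f(0)=0$. Direct the pairs $(F,\eps)$ by increasing $F$ and decreasing $\eps$. For each $x\in X$, the values $f(x)$ and $f'(x)$ remain bounded once $F$ contains a fixed chain from $0$ to $x$ with steps of length at most $\beta$. Take limits along an ultrafilter which contains the tails of this directed set. We obtain admissible maps $f,f':X\to X$ which agree away from $0$, with $f(0)=0$ and $f'(0)=v$, where $\delta\leq\|v\|\leq\beta$.

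Let $r$ be a retraction and let $p\in X$. The maps $c\mapsto r(p+f(c))$ and $c\mapsto r(p+f'(c))$ are bijections of $C$ which agree on $C\setminus\{0\}$. Hence they also agree at $0$, that is, $r(p)=r(p+v)$. It follows that $r(mv)=r(0)$ for all integers $m$. However, since $0<\|v\|\leq\beta$ and $2\alpha\leq\beta$, some multiple $mv$ is medium. This contradicts (A2).
\end{proof}

\subsection{Proper cores and jumps.}

\begin{definition}
A map $f:X\to X$ has a \emph{jump} if there exist $\delta>0$, a bounded connected open set $\Omega$, and a partition $\Omega=\Omega_1\cup\Omega_2$ into two somewhere dense sets, such that $\|f(p)-f(p')\|\geq\delta$ for all $p\in\Omega_1$ and $p'\in\Omega_2$.
\end{definition}

\begin{proposition}
\label{prop:jump}
If $C\neq X$, then some admissible map $X\to X$ has a jump.
\end{proposition}

\begin{proof}
Call a short vector $w$ \emph{collapsible} if some admissible map $X\to X$ identifies a pair of points with difference $w$. By composing with a translation, any prescribed pair with difference $\pm w$ can then be identified. Let $W$ be the linear span of the collapsible vectors. A retraction $r$ identifies $y$ with $r(y)$ and identifies no medium pair. Thus, for every retraction $r$ and every $y\in X$,
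\begin{equation}
\label{eq:W}
\|y-r(y)\|\leq\beta\quad\Rightarrow\quad y-r(y)\in W.
\end{equation}

We first show that $W\neq\{0\}$. Suppose otherwise, and let $r$ be a retraction. Any two distinct points of $A=r^{-1}(0)$ form a long pair, and so $A$ is countable. Since each $g_p$ is surjective, $X$ is the union of the sets $q-C$ with $q\in A$. By Baire's theorem, $C$ is somewhere dense. Hence the set $N$ of short vectors in $C-C$ is dense in a neighbourhood of $0$.

Let $u=c_1-c_0\in N$, where $c_0,c_1\in C$, and let $c\in C$. The map $g_{c-c_0}$ takes $c_0$ to $c$ and $c_1$ to $r(c+u)$, so $r(c+u)-c$ is short. Therefore $\|c+u-r(c+u)\|<2\alpha\leq\beta$, and (\ref{eq:W}) gives $c+u\in C$. Thus $C$ contains all finite sums of elements of $N$, and so it is dense in $X$. Now let $x\in X$. By (A1), every point of $C$ within distance $\beta$ of $x$ is within distance $\beta$ of $r(x)$. By density, the closed ball of radius $\beta$ about $x$ is contained in that about $r(x)$, and so $r(x)=x$. This contradicts $C\neq X$.

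Choose a basis $w_1,\ldots,w_m$ of $W$ consisting of collapsible vectors, and consider the compact set
\[Q=\{z\in X:\|z\pm w_i\|\leq\alpha\text{ for all }i\text{ and both signs}\}.\]
Every short $z\in C$ lies in $Q$. To see this, let $w=\pm w_i$ and let $f$ be an admissible map with $f(z+w)=f(z)$. By Proposition~\ref{prop:core}$(i)$, the vector $f(z+w)-f(0)=f(z)-f(0)$ is short, so $z+w$ is not medium. Since $\|z+w\|<2\alpha\leq\beta$, it is short.

Each point of $Q\cap W$ is interior, relative to $W$, to the ball of radius $\alpha$ in $W$, and so has norm less than $\alpha$. By compactness there exists $\delta>0$ such that
\begin{equation}
\label{eq:gap}
z\in Q\ \text{ and }\ \dist(z,W)<\delta\quad\Rightarrow\quad\|z\|\leq\alpha-\delta.
\end{equation}

Next we choose a suitable retraction. Let $r$ be any retraction and cover $X$ by countably many balls of diameter less than $\alpha$. By Baire's theorem, the preimage $E$ under $r$ of one of these balls is somewhere dense. Choose $p\in E$ in the interior of $\ol E$ and define
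\[r'(y)=g_p^{-1}\bigl(r(p+y)\bigr).\]
Then $r'$ is a retraction, and $r'(y)$ has the same type as $r(p+y)-r(p)$. Hence the set of $y$ for which $r'(y)$ is short is dense in a neighbourhood of $0$.

Let $\Omega=\{y\in X:\|y\|<\beta,\ \dist(y,W)<\delta\}$, which is a bounded convex open set. Let $\Omega_1$ consist of those $y\in\Omega$ for which $r'(y)$ is short, and let $\Omega_2=\Omega\setminus\Omega_1$. We have seen that $\Omega_1$ is somewhere dense. The set $\Omega_2$ contains every medium vector in $\Omega$, and so it has non-empty interior because $W\neq\{0\}$.

If $y\in\Omega_1$, then both $y$ and $r'(y)$ are short. By (\ref{eq:W}), $\dist(r'(y),W)<\delta$, and so $\|r'(y)\|\leq\alpha-\delta$ by (\ref{eq:gap}). If $y\in\Omega_2$, then $\|r'(y)\|\geq\alpha$. Thus $r'$ has a jump.
\end{proof}

\section{Counting conditions and two conservative distances.}
\label{sec:count}

\subsection{Support functionals along a wall.}
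Call a compact set $Z\subset X$ \emph{thin} if it has empty interior and $O\setminus Z$ is connected for every connected open set $O$. It is immediate that a finite union of thin sets is thin.

A compact set which is nowhere dense in a hyperplane is thin, since it does not disconnect any open ball. The same holds for a compact set which is nowhere dense in the graph of a continuous function on a hyperplane, since a homeomorphism of $X$ flattens the graph.

\begin{lemma}
\label{lem:wall}
Let $U,U'\subseteq X$ be open, and suppose that $\ol U\cap\ol{U'}$ contains a compact set $Z$ of diameter less than $\alpha$ which is not thin. Let
\[H=\{p'-p:\ p\in\ol U,\ p'\in\ol{U'},\ \|p'-p\|<\alpha\}.\]
Call $z$ a \emph{blocking cable} if $\|z\|=\beta$ and $\|z+h\|\geq\beta$ for all $h\in H$. Call $z$ a \emph{blocking strut} if $\|z\|=\alpha$ and $\|z+h\|\leq\alpha$ for all $h\in H$.
\begin{enumerate}[(i)]
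\item There exists $\varphi\in X^*$ such that $\varphi(z)=\beta$ for every blocking cable $z$, and $\varphi(z)=-\alpha$ for every blocking strut $z$.
\item If there is a blocking strut, then the unit sphere has a facet.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that there is a blocking cable or strut $z_0$, and we take $z_0$ to be a strut if possible. Let $\lambda$ be a support functional for $z_0$. Write a vector $h\in Z-Z$ as $h=y+tz_0$ with $y\in\ker\lambda$. Then $\pm h\in H$, and $|t|<1$ because $|\lambda(h)|<\alpha\leq\|z_0\|$.

If $z_0$ is a strut, then $(1\pm t)\alpha=\lambda(z_0\pm h)\leq\alpha$, and so $t=0$. If $z_0$ is a cable, choose the sign of $h$ so that $t\leq0$. Then $\beta\leq\|z_0+h\|\leq(1-|t|)\beta+\|y\|$, and so $|t|\leq\|y\|/\beta$. In either case, by extending a real-valued Lipschitz function, we find that $Z$ is contained in a graph
\[\Gamma=\{y+\ell(y)z_0:y\in\ker\lambda\},\]
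where $\ell:\ker\lambda\to\bR$ is Lipschitz, and is constant if $z_0$ is a strut. Since $Z$ is not thin, it contains a non-empty relatively open subset $\Sigma$ of $\Gamma$.

Suppose $z_0$ is a strut and let $q\in\Sigma$. The set $z_0+(\Sigma-q)$ is relatively open in the hyperplane $\lambda=\alpha$ and lies in the ball of radius $\alpha$. Hence it lies in the sphere of radius $\alpha$. This proves $(ii)$.

For $(i)$, define $\gamma(y+tz_0)=t-\ell(y)$. This is a continuous function on $X$ with zero set $\Gamma$. By Rademacher's theorem applied to $\ell$, there is a point $q\in\Sigma$ at which $\gamma$ is differentiable, and $d\gamma(q)\neq0$. Since $U$ is open and $q\in\ol U$, there is a sequence $u_n\to q$ in $U\setminus\Gamma$. Passing to a subsequence and replacing $\gamma$ by $-\gamma$ if necessary, we may assume that $\gamma(u_n)<0$ for all $n$. Let $\varphi=d\gamma(q)/\|d\gamma(q)\|$.

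Suppose $\varphi(v)>0$ and let $s>0$ be small. Then $\gamma(q+sv)>0$, and so $\gamma(u_n+sv)>0$ for large $n$. Hence $u_n+tv\in\Gamma$ for some $t\in(0,s)$. For small $s$ and large $n$ this point lies in $\Sigma\subseteq\ol{U'}$, and so $tv\in H$. Thus $H$ and $\varphi$ satisfy the hypothesis of Lemma~\ref{lem:support}, and $(i)$ follows.
\end{proof}

\subsection{A counting condition for jumps.}

\begin{proposition}
\label{prop:count}
If some admissible map $f:X\to X$ has a jump, then $\beta/\alpha$ is rational and the unit sphere has a facet.
\end{proposition}

\begin{proof}
Let $\delta$ and $\Omega=\Omega_1\cup\Omega_2$ describe the jump, and take $F$ and $\eps$ from Lemma~\ref{lem:joint}. By (\ref{eq:bound}), $f$ is bounded on $\Omega+F$. We may therefore partition $\Omega$ into finitely many non-empty sets $P_i$, each contained in $\Omega_1$ or in $\Omega_2$, such that
\begin{equation}
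\label{eq:osc}
\|f(p+x)-f(p'+x)\|\leq\eps/2\qquad\text{for all }p,p'\in P_i\text{ and }x\in F.
\end{equation}
Choose $p_i\in P_i$ and define admissible maps $f_i:F\to X$ by $f_i(x)=f(p_i+x)$.

Let $U_i$ be the interior of $\ol{P_i}$. For $s=1,2$, let $K_s$ be the union of the sets $\ol{U_i}$ with $P_i\subseteq\Omega_s$. A finite union of nowhere dense sets is nowhere dense. Hence $K_1\cup K_2$ contains $\Omega$, and each $K_s\cap\Omega$ has non-empty interior. The set $K_1\cap K_2$ is not thin, since otherwise $K_1$ and $K_2$ would partition the connected set $\Omega\setminus(K_1\cap K_2)$ into two non-empty relatively closed sets. Writing $K_1\cap K_2$ as a finite union of small compact pieces, we find indices $i,j$ with $P_i\subseteq\Omega_1$ and $P_j\subseteq\Omega_2$ such that Lemma~\ref{lem:wall} applies to $U=U_i$ and $U'=U_j$.

Let $H$ and $\varphi$ be as in that lemma. Note that $0\in H\subseteq\ol{P_j-P_i}$. In particular, $P_i$ and $P_j$ contain points within distance $\beta$ of each other, and so (A1) and (\ref{eq:osc}) give
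\begin{equation}
\label{eq:root}
\delta\leq\|f_i(0)-f_j(0)\|\leq\beta+\eps.
\end{equation}

Define a directed graph $G$ on $F$ as follows. For distinct $x,y\in F$, there is an arc from $y$ to $x$ if the assignment $x\mapsto f_i(x)$, $y\mapsto f_j(y)$ is not $\eps$-admissible on $\{x,y\}$. We claim that in this case $z=y-x$ is a blocking cable or a blocking strut. By (\ref{eq:osc}), for all $p\in P_i$ and $p'\in P_j$, the vector $f(p'+y)-f(p+x)$ is within $\eps$ of $f_j(y)-f_i(x)$. There are two cases.
\begin{enumerate}[(a)]
\item Suppose (A1) fails. Then $\|z\|\leq\beta$, and $f(p'+y)-f(p+x)$ is long for all such $p,p'$. Hence $z+p'-p$ is long, and so $\|z+h\|\geq\beta$ for all $h\in H$. Since $0\in H$, $z$ is a blocking cable.
\item Suppose (A2) fails. Then $z$ is medium, and $f(p'+y)-f(p+x)$ is short for all such $p,p'$. Hence $z+p'-p$ is not medium, and so $\|z+h\|\notin(\alpha,\beta)$ for all $h\in H$. Taking $h=0$ gives $\|z\|\in\{\alpha,\beta\}$. Every $h\in H$ satisfies $\|h\|<\alpha\leq\beta-\alpha$. Thus $z$ is a blocking strut if $\|z\|=\alpha$, and a blocking cable if $\|z\|=\beta$.
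\end{enumerate}

Next we show that $G$ has a directed cycle. For $D\subseteq F$, let $f_D$ be the map which equals $f_j$ on $D$ and $f_i$ on $F\setminus D$. If no arc leaves $D$, then $f_D$ is $\eps$-admissible. Let $D$ be the set of vertices which can be reached from $0$ by a directed walk of positive length. No arc leaves $D$ or $D\cup\{0\}$. If $0\notin D$, then $f_D$ and $f_{D\cup\{0\}}$ agree away from $0$, and by (\ref{eq:root}) they contradict the choice of $F$ and $\eps$. Hence $0\in D$, and $G$ has a directed cycle.

Suppose this cycle consists of $k$ blocking cables and $l$ blocking struts. The corresponding vectors sum to zero, and applying $\varphi$ gives the count
\begin{equation}
\label{eq:count}
k\beta=l\alpha.
\end{equation}
Since $k+l>0$, both $k$ and $l$ are positive. Thus $\beta/\alpha$ is rational and, by Lemma~\ref{lem:wall}$(ii)$, the unit sphere has a facet.
\end{proof}

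\begin{remark}
The members of the cycle above all have support functional $\pm\varphi$, so their rows in the rigidity matrix are, up to sign, the maps $u\mapsto\varphi(u_y-u_x)$. These rows sum to zero. In other words, the cycle carries a self-stress, and (\ref{eq:count}) results from evaluating this row dependency on the placement itself.
\end{remark}

\subsection{Maps with two conservative distances.}
Write $Y\oplus_\infty\bR$ for the space $Y\oplus\bR$ with norm $\max\{\|y\|,|t|\}$. We will use the following case of a theorem of Balister, Bollob\'as, Gunderson, Leader and Walters \cite[Theorem 4]{BBGLW}. If a finite dimensional normed space is not isometric to a space of the form $Y\oplus_\infty\bR$, then every bijection $f$ of the space which satisfies $\lfloor\|f(x)-f(y)\|\rfloor=\lfloor\|x-y\|\rfloor$ for all $x,y$ is an isometry.

\begin{theorem}
\label{thm:main}
Let $X$ be a real normed space with $2\leq\dim X<\infty$ and let $0<a<b$. Suppose that at least one of the following conditions holds,
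\begin{enumerate}[(i)]
\item the unit sphere of $X$ has no facet,
\item $b/a$ is irrational.
\end{enumerate}
Then every $(a,b)$-map $f:X\to X$ is an affine isometry.
\end{theorem}

\begin{proof}
Choose $\alpha$ and $\beta$ as in Lemma~\ref{lem:reduction}, so that $f$ is admissible. Note that $\beta/\alpha$ is rational if and only if $b/a$ is rational. By Proposition~\ref{prop:count}, no admissible map has a jump, and so $C=X$ by Proposition~\ref{prop:jump}. By Proposition~\ref{prop:core}, $f$ is a bijection which preserves the type of every pair. Subdividing segments, we see that both $f$ and $f^{-1}$ preserve the relations
\[\|x-y\|<l\alpha\qquad\text{and}\qquad\|x-y\|\leq k\beta,\]
for all positive integers $k$ and $l$.

If $(i)$ holds, then $X$ is not of the form $Y\oplus_\infty\bR$. The theorem quoted above, applied to the norm $\|\cdot\|/\alpha$, shows that $f$ is an isometry.

Suppose $(ii)$ holds. We have $\|x-y\|\leq k\beta-l\alpha$ if and only if the open ball of radius $l\alpha$ about $y$ is contained in the closed ball of radius $k\beta$ about $x$. Hence $f$ and $f^{-1}$ preserve this relation too. The numbers $k\beta-l\alpha$ are dense in $\bR$, and so $f$ is an isometry.

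In both cases $f$ is affine by the Mazur--Ulam theorem.
\end{proof}

\begin{corollary}
Let $X$ be a strictly convex space with $2\leq\dim X<\infty$. Then every map $f:X\to X$ which preserves two distinct positive distances is an affine isometry.
\end{corollary}

\begin{proof}
The unit sphere contains no segment, and hence has no facet.
\end{proof}

The following well-known example shows that the two conditions in Theorem~\ref{thm:main} cannot both be dropped.

\begin{example}
\label{ex:floor}
Let $X=Y\oplus_\infty\bR$ and let $f(y,t)=(y,\lfloor t\rfloor)$. If $n$ is a positive integer and $|s-t|\leq n$, then $|\lfloor s\rfloor-\lfloor t\rfloor|\leq n$, with equality when $|s-t|=n$. Thus $f$ preserves every positive integer distance. After rescaling, we obtain a non-injective map which preserves any two given distances with rational ratio.
\end{example}

\begin{corollary}
Let $d\geq2$ and $0<a<b$. The following are equivalent.
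\begin{enumerate}[(i)]
\item For every $d$-dimensional normed space $X$, every map $X\to X$ which preserves the distances $a$ and $b$ is an isometry.
\item The ratio $b/a$ is irrational.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} and Example~\ref{ex:floor}.
\end{proof}

There is also a version for finite frameworks (compare \cite{Ty} for strictly convex planes).

\begin{corollary}
Let $X$, $a$ and $b$ satisfy the hypotheses of Theorem~\ref{thm:main}. For all $x,y\in X$ and $\eta>0$ there is a finite set $V\subset X$, containing $x$ and $y$, such that every $(a,b)$-map $f:V\to X$ satisfies
\[\bigl|\,\|f(x)-f(y)\|-\|x-y\|\,\bigr|<\eta.\]
\end{corollary}

\begin{proof}
Otherwise, for each such $V$, choose an $(a,b)$-map with $f(x)=0$ which violates the inequality. Every point of $X$ is joined to $x$ by a finite chain with steps of length $a$. We may therefore pass to a limit as in Lemma~\ref{lem:joint}, and we obtain an $(a,b)$-map on $X$ which is not an isometry.
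\end{proof}

\section{Observations and a conjecture for rational ratios.}
\label{sec:further}

\subsection{Norms with facets.}
Theorem~\ref{thm:main} does not cover rational ratios for spaces such as $\ell_1^d$ with $d\geq3$. Its proof shows that, unless $X$ has the form $Y\oplus_\infty\bR$, a counterexample would give rise to cycles of cables and struts which have a common support functional, up to sign, and satisfy the count (\ref{eq:count}). In Example~\ref{ex:floor} this functional is the last coordinate. We expect that there are no other spaces for which the conclusion fails.

\begin{conjecture}
Let $X$ be a real normed space with $2\leq\dim X<\infty$ and let $0<a<b$. There exists a non-isometric $(a,b)$-map $X\to X$ if and only if $b/a$ is rational and $X$ is isometric to a space of the form $Y\oplus_\infty\bR$.
\end{conjecture}

\subsection{The remaining hypotheses.}
In the definition of an $(a,b)$-map it matters that the struts are longer than the cables. Indeed, $X$ has a finite colouring with no monochromatic pair at distance $b$. Send the colour classes to points which are pairwise at distance at least $b$. The resulting map does not decrease the distance $b$, and does not increase any sufficiently large distance.

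Finally, the construction of the core requires that maps can be composed and that bounded sets are relatively compact. For this reason our results are confined to self-maps of finite dimensional spaces, whereas Benz's theorem for integer ratios allows different spaces of arbitrary dimension.

\end{document}
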